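\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}[lemma]{Main Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Opt}{\mathrm{OptGeo}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ee}{\mathrm e}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
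\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{A Short Proof of the Globalization Theorem\\ for the Curvature-Dimension Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavalletti and Milman proved that the conditions $\CD(K,N)$, $\CD^*(K,N)$, $\CD^1_{Lip}(K,N)$ and $\CD^1(K,N)$ agree on essentially non-branching metric-measure spaces of finite mass, and that they agree with $\CD_{loc}(K,N)$ when the support is a length space. We give a short proof of the whole theorem. The argument runs at one fixed intermediate time. The tangential part of the transport Jacobian is controlled by expanding the Hopf--Lax inequality to second order in two independent time variables. The orthogonal part is identified by the one-dimensional area formula in time. No third-order theory of potentials, regularity bootstrap, mollification or metric BV calculus is needed.
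\end{abstract}

\tableofcontents

\section{Introduction}

The Curvature-Dimension condition originates with Bakry and \'Emery \cite{BE}, as a way of saying that a diffusion operator has Ricci curvature at least $K$ and dimension at most $N$. Lott--Villani \cite{LV} and Sturm \cite{S1,S2} gave it a meaning on any metric-measure space $(X,\sfd,\mm)$, as a concavity property of entropy along geodesics of $L^2$ optimal transport. Their condition $\CD(K,N)$ tests transports of every length. Since curvature ought to be local, one asks whether the local version $\CD_{loc}(K,N)$ already implies it.

For non-branching spaces, this was settled early when $N=\infty$ \cite{S1} or $K=0$ \cite{Vil}, and Bacher and Sturm \cite{BS} settled it for their weaker condition $\CD^*(K,N)$. Rajala \cite{Raj} showed that some restriction on branching is necessary. Cavalletti and Milman \cite{CMi} then answered the question for all $K\in\R$ and $N\in(1,\infty)$, on spaces of finite mass which are essentially non-branching in the sense of \cite{RS}. Their proof takes more than a hundred pages. It has been extended to other transport exponents \cite{ACCMS} and to locally finite measures \cite{Li}, in both cases along the original route. The purpose of this paper is to give a short proof.

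\subsection{The two factors of the distortion coefficient}

Let $J_t$ be the Jacobian of an optimal transport along one of its geodesics, of length $\ell$. In essence, $\CD(K,N)$ asks that for each $s\in(0,1)$,
\begin{equation}\label{eq:goal}
J_s^{1/N}\ \ge\ \tau_{K,N}^{(1-s)}(\ell)\,J_0^{1/N}+\tau_{K,N}^{(s)}(\ell)\,J_1^{1/N},
\qquad \tau^{(s)}_{K,N}(\ell)=s^{\frac1N}\,\sigma^{(s)}_{K,N-1}(\ell)^{\frac{N-1}{N}} .
\end{equation}
The factor $s$ accounts for the direction of motion, and the factor $\sigma$ for the $N-1$ directions which feel the curvature. Inequalities with coefficients $\sigma$ can be glued along a geodesic, but those with coefficients $\tau$ cannot \cite{DS}. One therefore tries to split $J$ into a tangential and an orthogonal factor, and to recover \eqref{eq:goal} by H\"older's inequality, as is done on manifolds \cite{CMS,S2}.

\subsection{Needles and the main result}

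The orthogonal factor comes from $L^1$ optimal transport. Following Klartag's work on manifolds \cite{Kla}, Cavalletti and Mondino \cite{CMo1} showed that under $\CD_{loc}(K,N)$, the conditional measures of $\mm$ on the transport rays (``needles'') of a $1$-Lipschitz function satisfy $\CD(K,N)$. In \cite{CMi} this conclusion is turned into a definition. It is called $\CD^1_{Lip}(K,N)$ when imposed on all $1$-Lipschitz functions, and $\CD^1(K,N)$ when imposed on signed distance functions; see Section \ref{S:CD1}.

\begin{maintheorem}[Cavalletti--Milman]\label{thm:main}
Fix $K\in\R$ and $N\in(1,\infty)$. For an essentially non-branching metric-measure space $(X,\sfd,\mm)$ of finite mass, the four conditions
\[
(1)\ \CD(K,N),\qquad (2)\ \CD^*(K,N),\qquad (3)\ \CD^1_{Lip}(K,N),\qquad (4)\ \CD^1(K,N)
\]
are equivalent. When $(\supp(\mm),\sfd)$ is a length space, they are also equivalent to
\[
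(5)\ \CD_{loc}(K,N).
\]
\end{maintheorem}

The difficult implication is $(4)\Rightarrow(1)$. We use no result of \cite{CMi}. Apart from standard measure theory and Kantorovich duality, we quote Theorems \ref{thm:maps}, \ref{thm:locMCP} and \ref{thm:loc} below and the description of $\CD(K,N)$ on an interval. All of these predate \cite{CMi} and are inputs there as well.

\subsection{Ingredients of the proof}

We keep the geometric idea of \cite{CMi}, which has a precursor in \cite{Cav2}. Let $\f_t$ be the interpolating Kantorovich potentials, and sort the transport geodesics by the value $a=\f_s(\gamma_s)$. Those with a given value run along rays of the signed distance from $\{\f_s=a\}$. This leads to a factorization
\begin{equation}\label{eq:fact}
J_t=L(t)\,h(t)\qquad\text{for a.e. }t\in(0,1),
\end{equation}
where $h$ is a needle density and $L$ is expressed through $\partial_t^2\f_t$. Both factors depend on $s$. Formula \eqref{eq:fact} is a form of \cite[Theorem 11.4]{CMi}. Our argument departs from theirs in three places.

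\begin{enumerate}
\item \emph{A single $s$ suffices.} In \cite[Section 12]{CMi}, the formulas for all $s$ are played against each other to gain regularity, and a double mollification then produces a new factorization with a concave tangential factor. We apply H\"older's inequality directly to \eqref{eq:fact}, with the same $s$ as in \eqref{eq:goal}. For this, $L$ need not be concave or even continuous. It is enough that $L(t)\to1$ as $t\to s$ and that
\begin{equation}\label{eq:introL}
(1-\theta)L(r)+\theta L(t)\le1\qquad\text{whenever } s=(1-\theta)r+\theta t,\quad r<s<t .
\end{equation}

\item \emph{Second order suffices.} The inequality $\f_r(x)-\f_t(y)\le \sfd(x,y)^2/2(t-r)$ is an equality along a transport geodesic. Varying $r$ and $t$ independently shows that a quadratic form in two variables is non-negative, and \eqref{eq:introL} is its value at $(L(r),L(t))$. This replaces the temporal theory of \cite[Sections 3--5]{CMi}. The quadratic inequality is an integrated counterpart of their third-order bound, which they derive by shifting both times equally. Its shape is familiar from the doubling of variables for viscosity solutions \cite{CIL}.

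\item \emph{The change of variables is one-dimensional.} We integrate over space and time, and for each fixed point $x$ we trade the time $t$ for the level $a$ of the geodesic passing through $x$ at that time. This gives \eqref{eq:fact} without the metric coarea formula, the density estimates and the blow-up of conditional measures used in \cite[Sections 9--11]{CMi}.
\end{enumerate}

Part \ref{part1} proves \eqref{eq:introL}, Part \ref{part2} proves \eqref{eq:fact}, and Part \ref{part3} combines them.

\part{Temporal Theory}\label{part1}

\section{Intermediate-Time Potentials}\label{S:pot}

In this section $(X,\sfd)$ is a geodesic space and no measure is involved. We write $\Geo(X)$ for the space of constant-speed minimizing geodesics $\gamma:[0,1]\to X$ with the uniform metric, and set $\ee_t(\gamma)=\gamma_t$ and $\ell(\gamma)=\sfd(\gamma_0,\gamma_1)$. \textbf{A time $s\in(0,1)$ is fixed throughout.}

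\subsection{The Hopf--Lax inequality}

Given a compact set $C\subset X$ and a continuous $\f_0:C\to\R$, put
\[
\f_t(x):=\max_{y\in C}\Big\{\f_0(y)-\frac{\sfd(x,y)^2}{2t}\Big\},\qquad x\in X,\ t>0 .
\]
This function is continuous in $(x,t)$. Since $\frac{\sfd(z,y)^2}{t}\le\frac{\sfd(z,x)^2}{r}+\frac{\sfd(x,y)^2}{t-r}$ for $0<r<t$, we have
\begin{equation}\label{eq:HL}
\f_r(x)-\f_t(y)\le\frac{\sfd(x,y)^2}{2(t-r)},\qquad 0\le r<t,
\end{equation}
where $x\in C$ if $r=0$. Let $G_\f$ be the set of \emph{non-constant} geodesics with $\gamma_0\in C$ and $\f_0(\gamma_0)-\f_1(\gamma_1)=\ell(\gamma)^2/2$. Summing \eqref{eq:HL} over consecutive pieces of such a geodesic shows that each piece gives equality:
\begin{equation}\label{eq:cal}
\f_r(\gamma_r)-\f_t(\gamma_t)=(t-r)\frac{\ell(\gamma)^2}{2},\qquad \gamma\in G_\f,\quad r,t\in[0,1].
\end{equation}

\subsection{Level sets}

The \emph{signed distance} of a continuous function $f$ with $\{f=0\}\neq\emptyset$ is $d_f:=\mathrm{sgn}(f)\,\mathrm{dist}(\cdot,\{f=0\})$. On a geodesic space it is $1$-Lipschitz, because a geodesic along which $f$ changes sign meets $\{f=0\}$. Write $u_a:=d_{\f_s-a}$. The next lemma is the starting point of \cite[Section 10]{CMi}.

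\begin{lemma}\label{lem:level}
If $\gamma\in G_\f$ and $a=\f_s(\gamma_s)$, then $u_a(\gamma_t)=(s-t)\ell(\gamma)$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(\gamma)$. If $\f_s(y)=a$, then \eqref{eq:HL} and \eqref{eq:cal} give $\sfd(\gamma_0,y)\ge s\ell$ and $\sfd(y,\gamma_1)\ge(1-s)\ell$, with equality for $y=\gamma_s$. Using \eqref{eq:HL} with $x=y$, we also get
\[
\f_s(\gamma_0)\ge\f_0(\gamma_0)>a>\f_1(\gamma_1)\ge\f_s(\gamma_1).
\]
This proves the claim for $t=0,1$. The rest follows since $u_a$ is $1$-Lipschitz.
\end{proof}

\subsection{Main inequality}

For each $x$, the function $t\mapsto t\f_t(x)$ is a maximum of affine functions, hence convex. So $t\mapsto\f_t(x)$ is locally Lipschitz, and its right derivative $\dot\f_t(x)$ is right-continuous and locally of bounded variation. Call $(x,t)\in X\times(0,1)$ \emph{regular} if $\dot\f_{\cdot}(x)$ is differentiable at $t$, and denote the derivative by $\ddot\f_t(x)$. The regular pairs form a Borel set, and \emph{for every $x$, the pair $(x,t)$ is regular for a.e. $t$.} At a regular pair, integrating $\dot\f$ gives
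\begin{equation}\label{eq:taylor}
\f_{t+\eps}(x)=\f_t(x)+\eps\,\dot\f_t(x)+\tfrac{\eps^2}{2}\,\ddot\f_t(x)+o(\eps^2).
\end{equation}
As in \cite[Section 4]{CMi}, we introduce
\[
\Phi(x,t):=\f_t(x)+(t-s)\dot\f_t(x).
\]
At regular pairs it has the time derivative $\dot\Phi=2\dot\f+(t-s)\ddot\f$. For $\gamma\in G_\f$, let $I_\gamma$ be the set of $t\in(0,1)$ for which $(\gamma_t,t)$ is regular.

\begin{proposition}\label{prop:L}
Let $\gamma\in G_\f$. Then $\Phi(\gamma_t,t)=\f_s(\gamma_s)$ and $\dot\Phi(\gamma_t,t)>0$ for all $t\in I_\gamma$. The function
\[
L_\gamma(t):=\frac{\ell(\gamma)^2}{\dot\Phi(\gamma_t,t)},\qquad t\in I_\gamma,
\]
tends to $1$ as $t\to s$ in $I_\gamma$. If $r<s<t$ with $r,t\in I_\gamma$ and $s=(1-\theta)r+\theta t$, then
\begin{equation}\label{eq:L}
(1-\theta)L_\gamma(r)+\theta L_\gamma(t)\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\ell=\ell(\gamma)$ and $\Delta_t(\eps):=\f_{t+\eps}(\gamma_t)-\f_t(\gamma_t)-\eps\ell^2/2$. Let $0\le r<t\le1$ and $T=t-r$. Apply \eqref{eq:HL} to the points $\gamma_r,\gamma_t$ at the times $r+\xi,\ t+\eta$, where $\xi,\eta$ are small and $\xi=0$ if $r=0$. Subtracting \eqref{eq:cal}, we get
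\begin{equation}\label{eq:two}
\Delta_r(\xi)-\Delta_t(\eta)\le\frac{\ell^2}{2}\Big(\frac{T^2}{T+\eta-\xi}-T+\eta-\xi\Big)=\frac{\ell^2}{2}\,\frac{(\xi-\eta)^2}{T+\eta-\xi}.
\end{equation}

\step{1} Using \eqref{eq:two} on the intervals $[0,t]$ and $[t,1]$, with the outer time unperturbed, gives
\[
-\frac{\ell^2}{2}\,\frac{\eps^2}{t+\eps}\le\Delta_t(\eps)\le\frac{\ell^2}{2}\,\frac{\eps^2}{1-t-\eps}.
\]
For $t\in I_\gamma$, comparison with \eqref{eq:taylor} yields
\[
\dot\f_t(\gamma_t)=\frac{\ell^2}{2},\qquad -\frac1t\le z(t):=\frac{\ddot\f_t(\gamma_t)}{\ell^2}\le\frac1{1-t}.
\]
Hence $\Phi(\gamma_t,t)=\f_s(\gamma_s)$ by \eqref{eq:cal}, and
\[
\frac{\dot\Phi(\gamma_t,t)}{\ell^2}=1+(t-s)z(t)\quad\text{lies between}\quad\frac st\quad\text{and}\quad\frac{1-s}{1-t}.
\]
This proves everything except \eqref{eq:L}.

\step{2} Let $r,t\in I_\gamma$. Replace $(\xi,\eta)$ by $(\eps\xi,\eps\eta)$ in \eqref{eq:two}, divide by $\eps^2$ and let $\eps\to0$:
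\begin{equation}\label{eq:quad}
Tz(r)\,\xi^2-Tz(t)\,\eta^2\le(\xi-\eta)^2\qquad\text{for all }\xi,\eta\in\R .
\end{equation}
Choose $\xi=L_\gamma(r)$ and $\eta=L_\gamma(t)$, so that $1/\xi=1-\theta Tz(r)$ and $1/\eta=1+(1-\theta)Tz(t)$. After multiplication by $\theta(1-\theta)$, \eqref{eq:quad} reads
\[
(1-\theta)(\xi^2-\xi)+\theta(\eta^2-\eta)\le\theta(1-\theta)(\xi-\eta)^2 .
\]
With $S=(1-\theta)\xi+\theta\eta$, this is exactly $S^2\le S$. Thus $S\le1$.
\end{proof}

\part{Disintegration Theory}\label{part2}

\section{Preliminaries}

From now on $(X,\sfd)$ is complete and separable, $\mm$ is a finite non-zero Borel measure, $K\in\R$ and $N\in(1,\infty)$. We refer to \cite{Vil} for optimal transport, and to \cite{Sri} for analytic sets and measurable selection.

\subsection{Curvature conditions}

Let $\PP_2(X)$ be the set of probability measures with finite second moment. For $\mu_0,\mu_1\in\PP_2(X)$, let $\Opt(\mu_0,\mu_1)$ be the set of probability measures $\nu$ on $\Geo(X)$ such that $(\ee_0,\ee_1)_\sharp\nu$ is a $\sfd^2$-optimal coupling of $\mu_0$ and $\mu_1$. We write $\mu_t=(\ee_t)_\sharp\nu$, and $\rho_t$ for the density of its absolutely continuous part. Such a plan remains optimal when it is reversed in time, restricted to a time interval, or conditioned on a set of geodesics.

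The space is \emph{essentially non-branching} if, whenever $\mu_0,\mu_1\ll\mm$, each $\nu\in\Opt(\mu_0,\mu_1)$ is concentrated on a Borel set in which no two distinct geodesics agree on an initial interval $[0,t]$, $t>0$.

The distortion coefficients are
\[
\sigma^{(t)}_{K,N}(\ell):=\frac{\sin(t\ell\sqrt{K/N})}{\sin(\ell\sqrt{K/N})},\qquad
\tau^{(t)}_{K,N}(\ell):=t^{\frac1N}\,\sigma^{(t)}_{K,N-1}(\ell)^{\frac{N-1}{N}} .
\]
Here $\sigma^{(t)}_{K,N}(\ell)$ is read as $t$ if $K\ell^2=0$, with $\sinh$ and $|K|$ if $K<0$, and as $+\infty$ if $K\ell^2\ge N\pi^2$.

\begin{definition}
The space satisfies $\CD(K,N)$ if for all absolutely continuous $\mu_0,\mu_1\in\PP_2(X)$ there is $\nu\in\Opt(\mu_0,\mu_1)$ such that, for all $t\in[0,1]$ and $N'\ge N$, we have $\mu_t\ll\mm$ and
\begin{equation}\label{eq:CD}
\int\rho_t^{1-\frac1{N'}}d\mm\ge\int\Big(\tau^{(1-t)}_{K,N'}(\ell(\gamma))\,\rho_0(\gamma_0)^{-\frac1{N'}}+\tau^{(t)}_{K,N'}(\ell(\gamma))\,\rho_1(\gamma_1)^{-\frac1{N'}}\Big)\nu(d\gamma).
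\end{equation}
It satisfies $\CD^*(K,N)$ if this holds with $\sigma$ in place of $\tau$. It satisfies $\CD_{loc}(K,N)$ if each point of $\supp(\mm)$ has a neighborhood such that the requirement of $\CD(K,N)$ holds for $\mu_0,\mu_1$ supported there.

Following \cite{CMo2}, the space satisfies $\MCP(K,N)$ if for every $o\in\supp(\mm)$ and every boundedly supported probability measure $\mu_0\ll\mm$, some $\nu\in\Opt(\mu_0,\delta_o)$ satisfies
\begin{equation}\label{eq:MCP}
\int\rho_t^{1-\frac1N}d\mm\ge\int\tau^{(1-t)}_{K,N}(\ell(\gamma))\,\rho_0(\gamma_0)^{-\frac1N}\,\nu(d\gamma),\qquad t\in[0,1).
\end{equation}
\end{definition}

If $\mu_t\ll\mm$ for all $t$, then $\nu$ is concentrated on geodesics in $\supp(\mm)$. So conditions (1), (2) and (5) of Main Theorem \ref{thm:main} hold for $X$ if and only if they hold for $\supp(\mm)$. Conditions (3) and (4) are by definition conditions on $\supp(\mm)$, and essential non-branching passes to $\supp(\mm)$. \textbf{We therefore assume that $\supp(\mm)=X$ and $\mm(X)=1$.}

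A \emph{$\CD(K,N)$ density} on an open interval is a positive function $h$ such that
\begin{equation}\label{eq:dens}
h\big((1-\theta)r+\theta t\big)^{\frac1{N-1}}\ge\sigma^{(1-\theta)}_{K,N-1}(t-r)\,h(r)^{\frac1{N-1}}+\sigma^{(\theta)}_{K,N-1}(t-r)\,h(t)^{\frac1{N-1}}
\end{equation}
for all $r<t$ in the interval and $\theta\in(0,1)$. Such a function is continuous. It is classical that a non-degenerate closed interval with a measure of full support satisfies $\CD(K,N)$ if and only if the measure has such a density (see \cite[Theorem 1.7]{S2} and \cite[Section 4]{CMo1}). In particular, a $\CD(K,N)$ density is a $\CD(K,N')$ density for every $N'\ge N$.

\subsection{Optimal maps}

\begin{theorem}[{\cite[Theorem 1.1]{CMo2}}]\label{thm:maps}
Let $X$ be proper and essentially non-branching, and satisfy $\MCP(K,N)$. If $\mu_0,\mu_1\in\PP_2(X)$ and $\mu_0\ll\mm$, then $\Opt(\mu_0,\mu_1)$ has exactly one element $\nu$. It is induced by a map, meaning that $\gamma$ is $\nu$-a.e. a function of $\gamma_0$. Moreover, $\mu_t\ll\mm$ for $t<1$, and \eqref{eq:MCP} holds.
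\end{theorem}

\begin{theorem}[\cite{BS,CS,CMo2}]\label{thm:locMCP}
Let $X$ be essentially non-branching. Suppose that it satisfies $\CD^*(K,N)$, or that it is a length space satisfying $\CD_{loc}(K,N)$. Then $X$ is proper and geodesic, and satisfies $\MCP(K',N)$ for every $K'<K$.
\end{theorem}

Here the first assertion is the usual consequence of the Bishop--Gromov and Hopf--Rinow theorems. By \cite[Proposition 5.5]{BS}, $\CD^*(K,N)$ implies $\CD_{loc}(K',N)$. The passage from $\CD_{loc}$ to $\MCP$ is the main result of \cite{CS}; for essentially non-branching spaces, see the comments after Corollary 5.4 in \cite{CMo2} and the appendix there.

We also need the standard conditioning argument (compare \cite{GRS}).

\begin{lemma}\label{lem:restr}
In Theorem \ref{thm:maps}, suppose also that $\mu_1\ll\mm$. Choose the densities $\rho_t(x)$ jointly Borel, and put $J_t(\gamma):=1/\rho_t(\gamma_t)$.
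\begin{enumerate}
\item For each $t\in[0,1]$, the map $\ee_t$ is injective on a Borel set of full $\nu$-measure.
\item If $\nu$ is conditioned on a Borel set $H$ with $\nu(H)>0$, then $J_t$ becomes $\nu(H)J_t$, a.e. on $H$.
\item For $0\le r<t<1$ and $\nu$-a.e. $\gamma$,
\begin{equation}\label{eq:ptMCP}
J_t(\gamma)^{1/N}\ge\tau_{K,N}^{(\frac{1-t}{1-r})}\big((1-r)\ell(\gamma)\big)\,J_r(\gamma)^{1/N}.
\end{equation}
In particular, $K\ell(\gamma)^2<(N-1)\pi^2$ for $\nu$-a.e. $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restrictions of $\nu$ to $[t,1]$ and, reversed, to $[0,t]$ both start from $\mu_t\ll\mm$, so both are induced by maps. This gives (1), and (2) follows from (1). Next, $\int J_t^{1/N}d\nu=\int\rho_t^{1-1/N}d\mm\le1$. Apply \eqref{eq:MCP} to $\nu$ conditioned on $H$ and restricted to $[r,1]$. By (2), the result is \eqref{eq:ptMCP} integrated over $H$. As $H$ is arbitrary, \eqref{eq:ptMCP} follows. With $r=0$, it shows that the coefficient $\tau$ is finite a.e.
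\end{proof}

\section{Transport Rays}

\subsection{Localization}

Let $u:X\to\R$ be $1$-Lipschitz. The relation
\[
y\preceq x\iff u(x)-u(y)=\sfd(x,y)
\]
is a partial order, and $u$ embeds every chain isometrically in $\R$. A \emph{transport ray} is a maximal chain isometric to a closed interval of positive, possibly infinite, length. Let $R_u(x)$ be the closed set of points comparable with $x$, and let $\T_u:=\{x:R_u(x)\neq\{x\}\}$.

Let $A_+$ be the set of points having two incomparable points below them, and $A_-$ the set of points having two incomparable points above them. Put
\[
B_u:=A_+\cup A_-,\qquad \T_u^b:=\T_u\setminus B_u .
\]
Suppose that $X$ is proper and geodesic. Then $\T_u$ and $A_\pm$ are $\sigma$-compact, and any geodesic between comparable points is a chain. For $x\notin B_u$, the set $R_u(x)$ is a chain containing every chain through $x$. Hence for $x\in\T^b_u$ it is the unique transport ray through $x$.

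\begin{theorem}[{\cite[Section 3 and Theorem 4.2]{CMo1}}]\label{thm:loc}
Under the hypotheses of Theorem \ref{thm:locMCP}, let $u$ be $1$-Lipschitz. The sets $R_u(x)\cap\T_u^b$, $x\in\T^b_u$, partition $\T_u^b$ into pieces isometric to intervals. There is a disintegration $\mm|_{\T^b_u}=\int_Q\mm_\alpha\,\qq(d\alpha)$ over a standard Borel space $Q$, in which the probability measures $\mm_\alpha$ are concentrated on distinct pieces. For $\qq$-a.e. $\alpha$, the measure $\mm_\alpha$ has a $\CD(K,N)$ density with respect to length on its piece.
\end{theorem}

In \cite{CMo1} the curvature conditions are written pointwise along geodesics, and essential non-branching is required as soon as $\mu_0\ll\mm$. Both forms follow from ours by Theorems \ref{thm:maps} and \ref{thm:locMCP} and Lemma \ref{lem:restr}(2).

\subsection{Branching and maximality}

Part (1) of the next lemma goes back to \cite{Cav1}, and part (2) to \cite[Section 7]{CMi}. As in those papers, we transport mass onto a level set of $u$. One argument gives both parts.

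\begin{lemma}\label{lem:rays}
Let $X$ be proper, geodesic and essentially non-branching, and satisfy $\MCP(K,N)$. For every $1$-Lipschitz $u$:
\begin{enumerate}
\item $\mm(B_u)=0$;
\item for $\mm$-a.e. $x\in\T^b_u$, the relative interior of the ray $R_u(x)$ does not meet $B_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\R$, let $\Lambda_c$ be the closed set of geodesics with $u(\gamma_1)=c$ and $\gamma_1\preceq\gamma_0$. Every boundedly supported plan on $\Lambda_c$ is optimal: its cost is $\int(u-c)^2d\mu_0$, and no coupling of $\mu_0$ with a measure on $\{u=c\}$ costs less. This has two consequences.
\begin{itemize}
\item[(a)] The points from which two different geodesics of $\Lambda_c$ start form a null set.
\item[(b)] If $Z$ is a Borel null set and $t<1$, the starting points of the geodesics $\gamma\in\Lambda_c$ with $\gamma_t\in Z$ form a null set.
\end{itemize}
Indeed, both sets are analytic. If either had positive measure, we could take $\mu_0$ uniform on a bounded part of it and select the geodesics measurably. In case (a), splitting the mass evenly between the two geodesics gives an optimal plan not induced by a map. In case (b), we get an optimal plan with $\mu_t(Z)=1$. Both contradict Theorem \ref{thm:maps}.

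(1) Let $y,z\preceq x$ be incomparable, with $u(y)\ge u(z)$, and join $x$ to each by a geodesic. The geodesic to $z$ misses $y$, so the two geodesics are at different points at the level $u(y)$. Stopping them at a slightly higher rational level $c$ gives two elements of $\Lambda_c$ starting at $x$. By (a), $\mm(A_+)=0$. Replacing $u$ by $-u$ gives $\mm(A_-)=0$.

(2) Let $x\in\T^b_u$, and let $y\in B_u$ be an interior point of $R_u(x)$. By symmetry, assume $y\preceq x$. Then $y\notin A_+$, since $x\notin A_+$. So $y\in A_-$, and hence every point below $y$ is in $A_-$. Follow the ray from $x$ down to a rational level $c<u(y)$. The resulting $\gamma\in\Lambda_c$ has $\gamma_t\in A_-$ for some rational $t<1$. By (1) and (b), such points $x$ form a null set.
\end{proof}

\section{The $\CD^1$ Condition}\label{S:CD1}

\subsection{Definition}

\begin{definition}[{\cite[Section 8]{CMi}}]\label{def:CD1}
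Given a $1$-Lipschitz $u$, the space satisfies $\CD^1_u(K,N)$ if
\[
\mm|_{\T_u}=\int_Q\mm_\alpha\,\qq(d\alpha)
\]
for a Borel family of probability measures $\mm_\alpha$, indexed by a standard Borel space $Q$, such that the sets $X_\alpha:=\supp(\mm_\alpha)$ are distinct transport rays and each $(X_\alpha,\sfd,\mm_\alpha)$ satisfies $\CD(K,N)$. We denote by $h_\alpha$ the $\CD(K,N)$ density of $\mm_\alpha$.

The space satisfies $\CD^1_{Lip}(K,N)$ if this holds for every $1$-Lipschitz $u$. It satisfies $\CD^1(K,N)$ if this holds for every signed distance function $u=d_f$ which is $1$-Lipschitz.
\end{definition}

\begin{remark}
Null sets of indices may be discarded, and the rays are allowed to overlap. We have made explicit that the index is a Borel label for the ray. This is how the definition is used in \cite[Proposition 8.13]{CMi}, and some such convention is necessary. If a ray could be listed twice, then $[0,1]$ with density $x^2+(1-x)^2$ would satisfy $\CD^1_{Lip}(0,3)$, although it fails $\CD(0,3)$.
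\end{remark}

Note that $\{(\alpha,x):x\in X_\alpha\}$ is Borel, because $x\in X_\alpha$ if and only if $\mm_\alpha(U)>0$ for every $U\ni x$ in a countable base.

\subsection{Measure contraction}

The following is a form of \cite[Proposition 8.9]{CMi}.

\begin{lemma}\label{lem:MCP}
A space satisfying $\CD^1(K,N)$ satisfies $\MCP(K,N)$, and is proper and geodesic.
\end{lemma}

\begin{proof}
We may assume that $X$ is not a point. Fix $o$ and take $u=\sfd(\cdot,o)$, which is its own signed distance function. Since $o$ lies below every point, $\T_u=X$, and every ray ends at $o$ by maximality. Use $r=u$ as a coordinate on each ray.

Given $\mu_0=\rho_0\mm$, draw $(\alpha,x)$ with law $\rho_0(x)\,\mm_\alpha(dx)\,\qq(d\alpha)$ and move $x$ to $o$ along $X_\alpha$. This geodesic depends on $(\alpha,x)$ through a map with Borel graph, so we obtain a plan $\nu$. It is optimal because its target is a Dirac mass.

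Let $t\in(0,1)$ and $\lambda=1-t$. Letting the left endpoint in \eqref{eq:dens} tend to $0$ gives $\lambda h_\alpha(\lambda r)\ge\tau^{(\lambda)}_{K,N}(r)^Nh_\alpha(r)$. Hence $\mu_t=\int\rho_t^\alpha\,\mm_\alpha\,\qq(d\alpha)$, where
\[
\rho_t^\alpha(\lambda r)=\frac{\rho_0(r)h_\alpha(r)}{\lambda h_\alpha(\lambda r)}\le\tau^{(\lambda)}_{K,N}(r)^{-N}\rho_0(r).
\]
Thus $\mu_t\ll\mm$, and $\rho_t(x)$ is the conditional expectation of $\rho_t^\alpha(x)$ given $x$, under $\mm_\alpha(dx)\,\qq(d\alpha)$. By Jensen's inequality,
\[
\int\rho_t^{1-\frac1N}d\mm\ge\iint(\rho_t^\alpha)^{1-\frac1N}d\mm_\alpha\,\qq(d\alpha)\ge\int\tau^{(\lambda)}_{K,N}(\sfd(x,o))\,\rho_0(x)^{1-\frac1N}\,\mm(dx),
\]
which is \eqref{eq:MCP}.

Taking $\mu_0$ uniform on a ball and using H\"older's inequality, we get $\mm(B(o,\lambda R))\ge c\,\mm(B(o,R))$, with $c=c(K,N,\lambda,R)>0$ independent of $o$. So balls are totally bounded and $X$ is proper. Finally, the rays join a dense set of points to $o$, so $X$ is geodesic by the Arzel\`a--Ascoli theorem.
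\end{proof}

\subsection{Recognizing needle densities}

\begin{lemma}\label{lem:needle}
In the setting of Lemma \ref{lem:rays}, assume $\CD^1_u(K,N)$. Let $H$ be a Borel set of non-constant geodesics, each of which is a chain for $u$, and no two of which lie in a common chain. Let $\omega$ be a finite measure on $H$, let $w:H\times(0,1)\to(0,\infty)$ be Borel, and set $\nn_\gamma:=\gamma_\sharp(w(\gamma,t)\,dt)$. Suppose that
\[
\int_H\nn_\gamma\,\omega(d\gamma)=\mm|_E
\]
for some Borel set $E$. Then for $\omega$-a.e. $\gamma$, the function $w(\gamma,\cdot)$ agrees a.e. with a $\CD(K\ell(\gamma)^2,N)$ density on $(0,1)$.
\end{lemma}

\begin{proof}
A point $x\notin B_u$ lies on at most one $X_\alpha$. By the Lusin--Souslin theorem, the set $Y:=\bigcup_\alpha X_\alpha\setminus B_u$ and the map $P:Y\to Q$ defined by $x\in X_{P(x)}$ are Borel. Since $\mm(B_u)=0$, we have $\mm(\T_u\setminus Y)=0$, and $\qq$-a.e. $\mm_\alpha$ is concentrated on $P^{-1}(\alpha)$.

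Each $\nn_\gamma$ is concentrated on $\T_u$. So for $\omega$-a.e. $\gamma$, it is finite and concentrated on $Y$. Such a $\gamma$ lies in $R_u(x)=X_{P(x)}$ for any of its points $x\in Y$. Therefore $P$ takes a single value $p(\gamma)$ on it. The map $p$ is Borel, and it is injective by the hypothesis on $H$. It follows that
\[
\int_H\nn_\gamma\,\omega(d\gamma)\qquad\text{and}\qquad\int_Q\mm_\alpha|_E\,\qq(d\alpha)
\]
are, after normalizing the conditional measures, two disintegrations of $\mm|_E$ over the fibers of $P$. By uniqueness, $\nn_\gamma$ is a positive multiple of $\mm_{p(\gamma)}|_E$ for $\omega$-a.e. $\gamma$. In other words,
\[
w(\gamma,t)=c(\gamma)\,h_{p(\gamma)}(\gamma_t)\,1_E(\gamma_t)\qquad\text{for a.e. }t .
\]
As $w>0$, the indicator equals $1$ for a.e. $t$. Finally, $t\mapsto h_{p(\gamma)}(\gamma_t)$ is a $\CD(K\ell(\gamma)^2,N)$ density by scaling.
\end{proof}

\section{Change of Variables}\label{S:COV}

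Let $X$ be essentially non-branching and satisfy $\CD^1(K,N)$. By Lemma \ref{lem:MCP}, Theorem \ref{thm:maps} and Lemmas \ref{lem:restr} and \ref{lem:rays} apply. Fix $s\in(0,1)$ and an optimal plan $\nu$ between absolutely continuous measures. In this section we assume that
\begin{equation}\label{eq:good}
G:=\supp(\nu)\text{ is compact, contains no constant geodesic, and $\ee_s|_G$ is injective.}
\end{equation}
Kantorovich duality provides a continuous $\f_0$ on $C=\ee_0(G)$ such that $G\subset G_\f$. We use the notation of Section \ref{S:pot}.

\begin{theorem}\label{thm:COV}
For $\nu$-a.e. $\gamma$, the set $I_\gamma$ has full measure in $(0,1)$, and there is a $\CD(K\ell(\gamma)^2,N)$ density $h_\gamma$ on $(0,1)$ such that
\[
J_t(\gamma)=L_\gamma(t)\,h_\gamma(t)\qquad\text{for a.e. }t\in(0,1).
\]
\end{theorem}

\begin{proof}
Put $G_a:=\{\gamma\in G:\f_s(\gamma_s)=a\}$. By Lemma \ref{lem:level}, each $\gamma\in G_a$ is a chain for $u_a$, with $u_a(\gamma_s)=0$. A chain contains at most one zero of $u_a$, and $\ee_s$ is injective on $G$. Therefore
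\begin{equation}\label{eq:chain}
\text{no two geodesics of $G_a$ lie in a common chain for $u_a$.}
\end{equation}

\step{1: from time to level} Consider the Borel set
\[
D:=\{(x,t)\in X\times(0,1):\ x\in\ee_t(G),\ \rho_t(x)>0,\ (x,t)\text{ is regular}\}.
\]
By Fubini's theorem, the non-regular pairs are $\mm\otimes dt$-null. Since $\mu_t\ll\mm$, we get $(\gamma_t,t)\in D$ for $\nu\otimes dt$-a.e. $(\gamma,t)$. This proves the assertion about $I_\gamma$. For these $(\gamma,t)$, put
\[
w(\gamma,t):=\frac{\dot\Phi(\gamma_t,t)}{\rho_t(\gamma_t)}=\ell(\gamma)^2\,\frac{J_t(\gamma)}{L_\gamma(t)}>0,
\]
and put $w:=1$ on the remaining null set. We must show that $w(\gamma,\cdot)$ agrees a.e. with a $\CD(K\ell(\gamma)^2,N)$ density.

Recall the area formula on the line \cite[3.1.8 and 3.2.5]{Fed}: if $f$ is differentiable at each point of a Borel set $A$, then for Borel $g\ge0$,
\[
\int_Ag(f(t))\,|f'(t)|\,dt=\int_\R g(a)\,\#\big(A\cap f^{-1}(a)\big)\,da .
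\]
We apply it to $f=\Phi(x,\cdot)$ for each fixed $x$. Let
\[
M(x,a):=\#\{t:(x,t)\in D,\ \Phi(x,t)=a\}.
\]
This function is measurable, as the sets $\{M\ge k\}$ are analytic. For Borel $F\ge0$ on $X\times\R$, Proposition \ref{prop:L}, the identity $\mu_t=\rho_t\mm$ and the area formula give
\begin{align}
\int_G\int_0^1F\big(\gamma_t,\f_s(\gamma_s)\big)\,w(\gamma,t)\,dt\,\nu(d\gamma)
&=\iint_DF\big(x,\Phi(x,t)\big)\,\dot\Phi(x,t)\,dt\,\mm(dx)\notag\\
&=\int_X\int_\R F(x,a)\,M(x,a)\,da\,\mm(dx).\label{eq:area}
\end{align}

\step{2: multiplicity one} Each $t$ counted by $M(x,a)$ is a time at which some geodesic of $G_a$ passes through $x$. If $G_a$ is empty, then $M(\cdot,a)=0$. Otherwise, let $x\notin B_{u_a}$. All geodesics of $G_a$ through $x$ lie in the chain $R_{u_a}(x)$. By \eqref{eq:chain} there is at most one of them, and it visits $x$ only once. So Lemma \ref{lem:rays}(1) gives $M(\cdot,a)\le1$ $\mm$-a.e., for every $a$. By Fubini's theorem, $M=1_E$ a.e. for some Borel set $E\subset X\times\R$. Denote its sections by $E_a\subset X$.

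\step{3: fixing the level} Take $F(x,a)=1_Z(a)$ in \eqref{eq:area}, with $Z$ Lebesgue-null. Since $w>0$, we see that $(\f_s\circ\ee_s)_\sharp\nu$ is absolutely continuous. We can therefore write $\nu=\int\nu_a\,da$, with $\nu_a$ a finite measure on $G_a$.

Now take $F(x,a)=1_U(x)g(a)$, with $g$ arbitrary and $U$ in a countable algebra generating the Borel sets of $X$. It follows from \eqref{eq:area} that for a.e. $a$,
\[
\int_{G_a}\gamma_\sharp\big(w(\gamma,t)\,dt\big)\,\nu_a(d\gamma)=\mm|_{E_a}.
\]
Since $u_a$ is a $1$-Lipschitz signed distance function, $\CD^1_{u_a}(K,N)$ holds. By \eqref{eq:chain} and Lemma \ref{lem:needle}, $w(\gamma,\cdot)$ has the required form for $\nu_a$-a.e. $\gamma$. The set of all $\gamma$ with this property is the projection of a Borel subset of $G\times C((0,1))$, so it is $\nu$-measurable. Integrating in $a$ shows that it has full measure.
\end{proof}

\part{Conclusion}\label{part3}

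\section{Final Results}

\subsection{Proof of Main Theorem \ref{thm:main}}

\begin{theorem}\label{thm:toCD1}
Under the hypotheses of Theorem \ref{thm:locMCP}, $X$ satisfies $\CD^1_{Lip}(K,N)$.
\end{theorem}

\begin{proof}
Let $u$ be $1$-Lipschitz, and take the disintegration of Theorem \ref{thm:loc}. By Theorem \ref{thm:locMCP}, Lemma \ref{lem:rays} applies. Its first part gives $\mm|_{\T_u}=\mm|_{\T_u^b}$. By its second part, for $\qq$-a.e. $\alpha$ the piece carrying $\mm_\alpha$ contains the whole interior of its ray. The density of $\mm_\alpha$ is positive there, so $\supp(\mm_\alpha)$ is that ray. Distinct pieces belong to distinct rays, and Definition \ref{def:CD1} is satisfied.
\end{proof}

\begin{theorem}\label{thm:toCD}
An essentially non-branching space satisfying $\CD^1(K,N)$ satisfies $\CD(K,N)$.
\end{theorem}

\begin{proof}
Let $\mu_0,\mu_1\in\PP_2(X)$ be absolutely continuous. By Lemma \ref{lem:MCP} and Theorem \ref{thm:maps}, there is a unique $\nu\in\Opt(\mu_0,\mu_1)$, and $\mu_t\ll\mm$ for all $t$. Fix $s\in(0,1)$, and abbreviate $\tau=\tau_{K,N}$, $\sigma=\sigma_{K,N-1}$ and $\ell=\ell(\gamma)$. We claim that for $\nu$-a.e. $\gamma$,
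\begin{equation}\label{eq:final}
J_s^{1/N}\ge\tau^{(1-s)}(\ell)\,J_0^{1/N}+\tau^{(s)}(\ell)\,J_1^{1/N}.
\end{equation}
Integrating against $\nu$ then gives \eqref{eq:CD} for $N'=N$, the times $0$ and $1$ being trivial. Since $\CD^1(K,N)$ implies $\CD^1(K,N')$ for $N'\ge N$, and $\nu$ is unique, the theorem follows from the claim.

\step{1: reduction} By Lemma \ref{lem:restr}(2), inequality \eqref{eq:final} is unaffected by conditioning $\nu$. If $\nu$ is conditioned on the constant geodesics, then $\mu_t$ does not depend on $t$, so $J_0=J_s=J_1$ and \eqref{eq:final} is an equality. By Lemma \ref{lem:restr}(1) and inner regularity, the non-constant geodesics are covered, up to a null set, by countably many compact sets of non-constant geodesics on each of which $\ee_s$ is injective. So we may assume \eqref{eq:good}.

By \eqref{eq:ptMCP}, its time reversal and Fubini's theorem, $\nu$-a.e. $\gamma$ satisfies
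\begin{gather}
J_r^{1/N}\ge\tau^{(1-r)}(\ell)\,J_0^{1/N},\qquad J_t^{1/N}\ge\tau^{(t)}(\ell)\,J_1^{1/N},\label{eq:ends}\\
J_s^{1/N}\ge\tau^{(\frac{1-s}{1-r})}\big((1-r)\ell\big)\,J_r^{1/N}\label{eq:mid}
\end{gather}
for a.e. $r\in(0,s)$ and a.e. $t\in(s,1)$. Fix such a $\gamma$ for which $K\ell^2<(N-1)\pi^2$ and the conclusion of Theorem \ref{thm:COV} holds, and write $L=L_\gamma$ and $h=h_\gamma$. Below, $r$ and $t$ range over the full-measure set of times in $I_\gamma$ at which $J=Lh$ and these inequalities hold.

\step{2: H\"older's inequality} As $r\uparrow s$, we have $L(r)\to1$ and hence $J_r\to h(s)$. So \eqref{eq:mid} gives $J_s\ge h(s)$. Let $r<s<t$, write $s=(1-\theta)r+\theta t$, and put $\ell'=(t-r)\ell$. By \eqref{eq:L}, \eqref{eq:dens} and H\"older's inequality,
\begin{align*}
J_s^{1/N}\ge h(s)^{1/N}
&\ge\Big((1-\theta)L(r)+\theta L(t)\Big)^{\frac1N}
\Big(\sigma^{(1-\theta)}(\ell')\,h(r)^{\frac1{N-1}}+\sigma^{(\theta)}(\ell')\,h(t)^{\frac1{N-1}}\Big)^{\frac{N-1}{N}}\\
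&\ge\tau^{(1-\theta)}(\ell')\,J_r^{1/N}+\tau^{(\theta)}(\ell')\,J_t^{1/N}.
\end{align*}
Now let $r\downarrow0$ and $t\uparrow1$. Then $\theta\to s$ and $\ell'\to\ell$, while \eqref{eq:ends} gives $\liminf J_r\ge J_0$ and $\liminf J_t\ge J_1$. This proves \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:main}]
The implications $(1)\Rightarrow(5)$ and $(3)\Rightarrow(4)$ are immediate. The implication $(1)\Rightarrow(2)$ holds because $\tau^{(t)}_{K,N'}\ge\sigma^{(t)}_{K,N'}$ \cite[Proposition 2.5]{BS}. Theorem \ref{thm:toCD1} gives $(2)\Rightarrow(3)$, and also $(5)\Rightarrow(3)$ when $\supp(\mm)$ is a length space. Theorem \ref{thm:toCD} gives $(4)\Rightarrow(1)$.
\end{proof}

\subsection{Concluding remarks}

\begin{itemize}
\item[-] The example of \cite{DS} rules out a gluing argument along a single transport. There is no conflict with our use of a single time $s$, since the curvature information still comes from a whole family of other transports, namely those along the rays of the functions $u_a$, $a\in\R$.
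\item[-] Beyond their main theorem, Cavalletti and Milman obtain pointwise regularity of the potentials in time, and a factorization of the Jacobian which is independent of $s$ and has a concave tangential factor. We do not reprove these finer statements. The argument above shows that the equivalence of the five conditions does not depend on them.
\end{itemize}

\end{document}
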